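\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{Fact}{Fact}
\newtheorem{Prop}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\pf}[1]{\medskip\noindent{\em Proof of #1:}\ }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{Settling the Complexity of MIMO Downlink Transceiver Optimization: An Order-Tight Approximation Threshold via Forced Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies joint transmit and receive beamforming in the multiuser multi-input multi-output (MIMO) downlink, where one base station must meet a signal-to-interference-plus-noise ratio (SINR) target at every user with the least power. For single-antenna users the problem is efficiently solvable. For multi-antenna users one has local methods and closed-form designs such as block diagonalization, while the known hardness results concern networks with many separate transmitters. We determine how well the single-transmitter problem can be approximated. Let $\alpha$ be the sine of the smallest angle between one user's channel subspace and the span of the others. Block diagonalization is within a factor $\alpha^{-2}$ of the optimum. We show that, for every $\alpha\in(0,1)$, it is NP-hard to achieve the factor $1+\kappa(\alpha^{-2}-1)$, where $\kappa>0$ depends only on a lower bound on the SINR target. Two antennas per user suffice. If $\alpha$ is unrestricted, then even exponential factors are NP-hard to achieve, and lowering the target by any fixed factor does not help. Consequences for max-min-fair, general-rank, zero-forcing and uplink designs are also given.
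\end{abstract}

\section{Introduction}

A multi-antenna base station can serve several users at once by giving each of them a beam. When every user has one antenna, the design of these beams is well understood. The problem of meeting prescribed SINRs with minimum power looks non-convex, but it can be solved through uplink-downlink duality or conic optimization \cite{RLT,BO,WES,BBO}. When the users have two or more antennas, each of them also chooses a receive beamformer, and hence the channel that it presents to the base station. No comparable solution is known for this joint design.

The work on it falls roughly into three types. The first removes all multiuser interference. Block diagonalization (BD) places each beam in the null space of the other users' channels \cite{SSH,CM}, and coordinated beamforming cancels interference only after receive combining \cite{CMJH}. The second type updates the transmit and receive beamformers alternately \cite{CTR,CTJL}. Shi {\em et al.} \cite{SRHL} established convergence to Karush-Kuhn-Tucker points for the two main algorithms of this kind, which leaves open how far such points are from the optimum. The third type studies computational complexity. There, transceiver design has been proved NP-hard for interference channels and multicell networks \cite{RSL,LDL,RHL,Liu}.

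\subsection{Focus of this Paper and Contribution}

We consider the basic version of the problem, with one base station, perfect channel knowledge, linear processing and total power as the objective. To our knowledge, neither its NP-hardness nor any limit on its approximability has been proved.

Our contribution is to determine the best approximation ratio attainable in polynomial time, as a function of the channel conditioning. The answer is that the worst-case relative excess power of BD is already optimal up to a constant factor, unless ${\rm P}={\rm NP}$. This holds from nearly orthogonal users to nearly dependent ones.

The main step is a forced alignment result. A small group of two-antenna users can compel the signals on two transmit antennas to be nearly linearly dependent, in every design that does not spend a large amount of power. Dependent signals cannot serve many users, and this creates an either-or choice from which Boolean constraints can be built. The argument is quantitative and does not assume that the design cancels interference.

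\subsection{Organization and Notations}

Section~\ref{sec:bg} formulates the problem and reviews what is known. Section~\ref{sec:main} states the main result, which is proved in Section~\ref{sec:proof}. Other design formulations are treated in Section~\ref{sec:ext}, and Section~\ref{sec:con} closes the paper.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $e_a$ for a standard basis vector, and $\dist(x,\mathcal S)$ for the distance from $x$ to a subspace $\mathcal S$. Also, $[n]=\{1,\ldots,n\}$, and $X\succeq Y$ means that $X-Y$ is positive semidefinite.

\section{Background Review}\label{sec:bg}

\subsection{System Model}

A base station with $N$ antennas serves $K$ users. User $k$ has $M_k$ antennas and a nonzero channel matrix $H_k\in\C^{M_k\times N}$. It observes
\[
y_k=H_k\sum_{j=1}^K w_js_j+\xi_k,
\]
where $w_j\in\C^N$ is the transmit beamformer of user $j$, the symbols $s_j$ are independent with zero mean and unit power, and the noise $\xi_k$ has covariance $I$. With a unit-norm receive beamformer $u_k\in\C^{M_k}$, the user obtains
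\[
{\sf SINR}_k=\frac{|u_k^HH_kw_k|^2}{1+\sum_{j\ne k}|u_k^HH_kw_j|^2}.
\]
As usual in this model, a single design is used, without time sharing or symbol extension.

\subsection{The SINR-Constrained Transceiver Problem}

Given a target $\gamma>0$, we wish to solve
\begin{equation}\label{eq:main}
\begin{aligned}
v^\star(\gamma)=\min_{\{w_k,u_k\}}\ &\sum_{k=1}^K\|w_k\|^2\\
{\rm s.t.}\ \ &{\sf SINR}_k\ge\gamma,\quad \|u_k\|=1,\quad k\in[K].
\end{aligned}
\end{equation}
Taking a common target only strengthens the hardness results. Multiplying every $w_k$ by $\sqrt{\gamma_0/\gamma}$ turns a feasible design for $\gamma$ into one for any smaller target $\gamma_0$. Hence
\begin{equation}\label{eq:scale}
v^\star(\gamma)\ge\frac{\gamma}{\gamma_0}\,v^\star(\gamma_0)\qquad\text{for }\gamma\ge\gamma_0>0.
\end{equation}

An algorithm approximates a minimization problem within a factor $\rho$ if it returns a number between the optimal value and $\rho$ times that value. For maximization, the number must lie between the optimal value divided by $\rho$ and the optimal value. An algorithm that returns a design of this quality also supplies such a number, so our hardness results apply to it.

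\subsection{The Block Diagonalization Benchmark}

Let $\Pi_k$ be the orthogonal projector onto $\bigcap_{j\ne k}\ker H_j$. We measure the conditioning of the multiuser channel by
\begin{equation}\label{eq:alpha}
\alpha=\min_{k\in[K]}\ \min_{u:\,H_k^Hu\ne0}\frac{\|\Pi_kH_k^Hu\|}{\|H_k^Hu\|}\in[0,1].
\end{equation}
This number depends only on the row spaces of the channels. It equals one exactly when they are mutually orthogonal, and it is positive exactly when they are linearly independent.

Suppose that $\alpha>0$. Single-stream BD \cite{SSH,CM} takes $u_k$ to be a dominant left singular vector of $H_k\Pi_k$ and sets
\begin{equation}\label{eq:bd}
w_k=\sqrt\gamma\,\frac{\Pi_kH_k^Hu_k}{\|\Pi_kH_k^Hu_k\|^2}.
\end{equation}
Its power $v_{\rm BD}(\gamma)$ can be computed to any prescribed accuracy in polynomial time. The following elementary guarantee is verified in Appendix~A.

\begin{Fact}\label{fac:bd}
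If $\alpha>0$, then the BD design is feasible for every $\gamma>0$, and
\[
\gamma\sum_{k}\|H_k\|^{-2}\le v^\star(\gamma)\le v_{\rm BD}(\gamma)\le\alpha^{-2}\gamma\sum_k\|H_k\|^{-2}.
\]
\end{Fact}

\subsection{Problem Statement and Known Results}

BD protects every antenna of every user, although each user listens to only one combination of its antennas. It is natural to expect that optimizing the combinations gives a much better guarantee.

\medskip\noindent{\bf Question:} {\em Can Problem~\eqref{eq:main} be solved in polynomial time? If not, what is the best approximation ratio, and how does it compare with that of BD?}
\medskip

The closest results concern the MIMO interference channel, in which every user has its own transmitter. Liu, Dai and Luo \cite{LDL} proved NP-hardness of max-min-fair transceiver design there. Razaviyayn, Hong and Luo \cite{RHL} proved NP-hardness of the max-min and power minimization problems with two antennas per node, and Liu \cite{Liu} obtained strong NP-hardness in that case for real as well as complex channels. Razaviyayn, Sanjabi and Luo \cite{RSL} showed that feasibility of interference alignment is NP-hard with three antennas per node and decidable in polynomial time with two.

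These reductions use the fact that each stream is confined to its own transmitter. In Problem~\eqref{eq:main}, every stream may use every antenna, and all interference can be cancelled as soon as $\alpha>0$. Thus any difficulty must come from the power that cancellation costs.

\section{Main Result}\label{sec:main}

Our answer to the question is the following.

\begin{Theorem}\label{thm:main}
For every $\gamma_0>0$ there is a constant $\kappa>0$ with the following property. Fix any rational $\gamma\ge\gamma_0$ and any $\alpha_0\in(0,1)$. On instances with $\alpha\ge\alpha_0$ and $M_k\le2$ for all $k$, it is NP-hard to approximate Problem~\eqref{eq:main} within the factor
\begin{equation}\label{eq:ratio}
1+\kappa\,(\alpha_0^{-2}-1).
\end{equation}
This holds even if all channel entries are nonnegative integers bounded by a constant that depends only on $\gamma_0$ and $\alpha_0$.
\end{Theorem}

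Theorem~\ref{thm:main} has three implications. First, BD achieves \eqref{eq:ratio} with $\kappa=1$. Unless ${\rm P}={\rm NP}$, the optimal polynomial-time ratio is therefore
\[
1+\Theta(\alpha_0^{-2}-1),
\]
uniformly over $\alpha_0\in(0,1)$ and $\gamma\ge\gamma_0$. Second, the tractability of the single-antenna problem disappears at the second receive antenna. Third, no bound $\alpha\ge\alpha_0$ with $\alpha_0<1$ restores exact solvability, although BD is optimal at $\alpha=1$.

When $\alpha$ may depend on the instance, the gap becomes exponential. We state this as Theorem~\ref{thm:exp} in Section~\ref{sec:disc}.

\medskip\noindent{\bf Remark 1:} Appending zero rows to the channel matrices changes neither $\alpha$ nor $v^\star(\gamma)$. The theorem thus also holds when every user has exactly $M$ antennas, for any fixed $M\ge2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

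We use two reductions from the same problem. Part one handles small $\alpha_0$ by forced alignment. Part two handles the remaining values by estimating the dual variables of the fixed-receiver problem.

\subsection{Preliminaries}

We need two published results. The first is Feige's bounded-occurrence form of the PCP theorem \cite{ALMSS}. In a {\em 3SAT-5 formula}, every clause has three literals on distinct variables, and every variable appears in five clauses.

\begin{Fact}[\cite{Feige}]\label{fac:pcp}
There is a rational constant $\delta\in(0,1)$ for which it is NP-hard to distinguish satisfiable 3SAT-5 formulas from those in which every assignment violates at least a fraction $\delta$ of the clauses.
\end{Fact}

We call formulas of the second kind {\em $\delta$-unsatisfiable}. A formula with $C$ clauses has $3C$ literal {\em occurrences}. Two occurrences {\em conflict} if they are opposite literals of the same variable. Each occurrence has at most four conflicts, so there are at most $6C$ conflicts in total. Any set of pairwise non-conflicting occurrences can be made true by one assignment.

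The second result is uplink-downlink duality for fixed receivers.

\begin{Fact}[\cite{RLT,WES,BBO}]\label{fac:dual}
Let $g_1,\ldots,g_K\in\C^N$ be linearly independent. The minimum of $\sum_k\|w_k\|^2$ subject to
\[
|g_k^Hw_k|^2\ge\gamma\Big(1+\sum_{j\ne k}|g_k^Hw_j|^2\Big),\qquad k\in[K],
\]
equals $\sum_kq_k$, where $q_1,\ldots,q_K>0$ satisfy
\begin{equation}\label{eq:fix}
q_k\,g_k^H\Big(I+\sum_{j\ne k}q_jg_jg_j^H\Big)^{-1}g_k=\gamma,\qquad k\in[K].
\end{equation}
The same value is the least total power that achieves SINR $\gamma$ for all users in the uplink with channels $g_k$, unit noise and linear receivers.
\end{Fact}

\subsection{Proof of Theorem~\ref{thm:main}: Part One}\label{sec:one}

Define the constants
\begin{equation}\label{eq:const}
c=\frac{\gamma_0}{1+\gamma_0},\qquad n=\Big\lceil\frac{12}{c}\Big\rceil,\qquad
B=\frac{\delta c^2}{6174\,n^3\gamma_0},\qquad \kappa_1=\frac{B}{128\,n^2}.
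\end{equation}
Note that $B<1$, because $c\le\min\{1,\gamma_0\}$.

Take a 3SAT-5 formula with $C$ clauses and an integer $T\ge1$. For every occurrence $o$, the base station has $n$ {\em core antennas}, labeled $(o,i)$ for $i\in[n]$. There are two kinds of users.
\begin{enumerate}
\item For every clause, with occurrences $o_1,o_2,o_3$, and every $i\in[n]$, there is a single-antenna {\em clause user} with channel
\[
e_{(o_1,i)}^H+e_{(o_2,i)}^H+e_{(o_3,i)}^H.
\]
\item For every conflict $\{o,o'\}$ and every $(i,j)\in[n]^2$, there are $n$ two-antenna {\em guard users}. Each has a channel
\[
\begin{bmatrix}T e_{(o,i)}^H+e_p^H\\ T e_{(o',j)}^H+e_{p'}^H\end{bmatrix},
\]
where $p,p'$ are two additional {\em private antennas} of the base station that no other user hears.
\end{enumerate}
The dimensions $K,N$ are $O(C)$ and do not depend on $T$. In particular,
\begin{equation}\label{eq:K}
K\le nC+6n^3C\le7n^3C.
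\end{equation}
The instance can be written down in time polynomial in $C$ and $\log T$.

\begin{Prop}\label{prop:gap}
The instance has the following properties.
\begin{enumerate}
\item[(a)] $\alpha^{-2}\le15n^2T^2$.
\item[(b)] If the formula is satisfiable, then for every $\gamma>0$ there is a feasible design with power $\gamma K$ and no interference after receive combining.
\item[(c)] If the formula is $\delta$-unsatisfiable, then $v^\star(\gamma)\ge BT^2\gamma K$ for every $\gamma\ge\gamma_0$.
\end{enumerate}
\end{Prop}

We prepare for (c) with two results. Fix any design that is feasible for the target $\gamma_0$. For each transmit antenna $a$ and each user $k$, define vectors in $\C^K$ by
\[
x_a=\big([w_j]_a\big)_{j\in[K]},\qquad
z_k=\big(u_k^HH_kw_j\big)_{j\in[K]}=\sum_a[u_k^HH_k]_a\,x_a .
\]
The total power is $\sum_a\|x_a\|^2$, and the SINR constraint of user $k$ reads
\begin{equation}\label{eq:z}
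|[z_k]_k|^2\ge c\,(1+\|z_k\|^2).
\end{equation}
The first result says that many users cannot all be served from near a small subspace.

\begin{Prop}\label{prop:count}
Let $\mathcal S\subseteq\C^K$ be a subspace of dimension at most three. Among any $n$ users there is a user $k$ with
\[
\dist(z_k,\mathcal S)\ge\frac{\sqrt c}{2}\sqrt{1+\|z_k\|^2}.
\]
\end{Prop}

\pf{Proposition~\ref{prop:count}}
Let $\Pi$ be the orthogonal projector onto $\mathcal S$. Since $\sum_{k=1}^K\|\Pi e_k\|^2=\dim\mathcal S\le3$, one of the $n$ users has $\|\Pi e_k\|^2\le3/n\le c/4$. For this user, \eqref{eq:z} gives
\[
\sqrt c\sqrt{1+\|z_k\|^2}\le|e_k^H\Pi z_k|+|e_k^H(I-\Pi)z_k|
\le\frac{\sqrt c}{2}\|z_k\|+\dist(z_k,\mathcal S).
\]
The claim follows because $\|z_k\|\le\sqrt{1+\|z_k\|^2}$.
\done

Call an occurrence $o$ {\em aligned} if the vectors $x_{(o,1)},\ldots,x_{(o,n)}$ all lie within distance $\sqrt c/7$ of a common subspace of dimension at most one. For a conflict $\{o,o'\}$, let $P_{oo'}$ be the total power on the private antennas of its guard users. The second result is the forced alignment property.

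\begin{Prop}\label{prop:align}
If $P_{oo'}\le c^2T^2/882$, then $o$ or $o'$ is aligned.
\end{Prop}

\pf{Proposition~\ref{prop:align}}
Fix $(i,j)$, and write $x=x_{(o,i)}$ and $y=x_{(o',j)}$. Each of the $n$ corresponding guard users has
\[
z_k=T(ax+by)+t,\qquad t=ax_p+bx_{p'},
\]
where $u_k^H=[\,a\ \ b\,]$ and $|a|^2+|b|^2=1$. By the Cauchy-Schwarz inequality, $\|t\|^2\le P_{oo'}$. Also, the distance from $z_k$ to $\mathcal S={\rm span}\{x,y\}$ is at most $\|t\|$. By Proposition~\ref{prop:count}, one of these users satisfies $\|z_k\|\le2\|t\|/\sqrt c$. Its coefficients therefore obey
\begin{equation}\label{eq:dep}
\|ax+by\|\le\frac{\|z_k\|+\|t\|}{T}\le\frac{3\sqrt{P_{oo'}}}{T\sqrt c}\le\frac{\sqrt c}{7\sqrt2}.
\end{equation}

Suppose that $\|y\|\le\|x\|$. We claim that $\dist(y,\C x)\le\sqrt c/7$. This is trivial if $y=0$, and it follows directly from \eqref{eq:dep} if $|b|\ge1/\sqrt2$. Otherwise $|a|\ge1/\sqrt2$, so $\dist(x,\C y)\le\sqrt c/7$. The claim then follows from
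\[
\|x\|\,\dist(y,\C x)=\sqrt{\|x\|^2\|y\|^2-|x^Hy|^2}=\|y\|\,\dist(x,\C y).
\]

Now choose a longest vector among the $2n$ core vectors of $o$ and $o'$. By symmetry, assume that it is $x_{(o,i)}$. Applying the claim for every $j$ shows that all the vectors $x_{(o',j)}$ lie within $\sqrt c/7$ of $\C x_{(o,i)}$. Thus $o'$ is aligned.
\done

\pf{Proposition~\ref{prop:gap}}
(a) If a nonzero vector $d$ is annihilated by every $H_j$ with $j\ne k$, then $\|\Pi_kH_k^Hu\|\ge|u^HH_kd|/\|d\|$.

For a clause user, take $d=e_{(o_1,i)}-T\sum_pe_p$, where $p$ runs over the private antennas of the guard rows that contain $(o_1,i)$. There are at most $4n^2$ such rows. All other users annihilate $d$, while $H_kd=1$ and $\|H_k\|^2=3$. The inverse square of the ratio in \eqref{eq:alpha} is thus at most $3(1+4n^2T^2)\le15n^2T^2$.

For a guard user and a unit vector $u$, take $d=[u]_1e_p+[u]_2e_{p'}$. Then $u^HH_kd=\|d\|=1$ and $\|H_k^Hu\|^2=1+T^2$, which gives the smaller bound $1+T^2$.

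(b) Fix a satisfying assignment and select one true occurrence in each clause. No two selected occurrences conflict. The $i$th user of a clause receives the beam $\sqrt\gamma\,e_{(o,i)}$, where $o$ is the selected occurrence of that clause. Each guard user has a row whose core antenna belongs to an unselected occurrence, and that core antenna is silent. The user listens only to this row and receives the beam $\sqrt\gamma\,e_p$, where $p$ is the private antenna of the row. Every user then hears its own stream with power $\gamma$ and no other stream.

(c) Consider a feasible design for $\gamma_0$. Suppose that all three occurrences of some clause are aligned. Then the vectors $z_k$ of its $n$ clause users lie within $3\sqrt c/7<\sqrt c/2$ of a common subspace of dimension at most three. This contradicts Proposition~\ref{prop:count}. We can therefore select a non-aligned occurrence in every clause.

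Let $m$ be the number of conflicts between selected occurrences. Discarding one end of each such conflict leaves at least $C-m$ pairwise non-conflicting occurrences in distinct clauses. Some assignment thus violates at most $m$ clauses, and so $m\ge\delta C$. By Proposition~\ref{prop:align}, each of these conflicts has $P_{oo'}>c^2T^2/882$. Different conflicts have disjoint sets of private antennas. Using \eqref{eq:K}, we get
\[
v^\star(\gamma_0)\ge\frac{\delta Cc^2T^2}{882}\ge\frac{\delta c^2T^2K}{6174\,n^3}=BT^2\gamma_0K.
\]
Inequality \eqref{eq:scale} extends this to all $\gamma\ge\gamma_0$.
\done

We can now prove Theorem~\ref{thm:main} for $\alpha_0\le\sqrt{\kappa_1}$. Since $\sqrt{\kappa_1}\le1/(4n)$, the integer
\begin{equation}\label{eq:T}
T=\Big\lfloor\frac1{4n\alpha_0}\Big\rfloor
\end{equation}
is positive and at least $1/(8n\alpha_0)$. Part (a) gives $\alpha\ge\alpha_0$. By (b) and (c), the two cases of Fact~\ref{fac:pcp} are separated by the factor
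\begin{equation}\label{eq:gap1}
BT^2\ge2\kappa_1\alpha_0^{-2}\ge1+\kappa_1\alpha_0^{-2}>1+\kappa_1(\alpha_0^{-2}-1).
\end{equation}
An approximation within the last factor would distinguish them.

\subsection{Discussion: A Stronger Gap from the Part-One Proof}\label{sec:disc}

Proposition~\ref{prop:align} is a quantitative form of an observation familiar from interference alignment: a two-antenna receiver can cancel interference only if it arrives along one dimension; cf.\ \cite{RSL}. Here the base station has two further options. It can cancel the interference through the private antennas, or it can overpower it. Replicating each guard user makes both options cost power of order $T^2$.

The number of replicas depends on $\gamma_0$ but not on $T$. The gap can therefore be enlarged without adding users or antennas.

\begin{Theorem}\label{thm:exp}
Fix rational targets $\gamma\ge\gamma_0>0$ and an integer $d\ge1$. On instances with $\alpha>0$, $M_k\le2$ and integer channel entries written in binary, it is NP-hard to distinguish
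\[
v^\star(\gamma)\le\gamma K\qquad\text{from}\qquad v^\star(\gamma_0)>2^{(K+N)^d}\gamma K.
\]
\end{Theorem}

\pf{Theorem~\ref{thm:exp}}
Apply Proposition~\ref{prop:gap} with $T$ the least power of two such that $BT^2\gamma_0>2^{(K+N)^d}\gamma$. Since $K,N=O(C)$ do not depend on $T$, this integer has polynomially many bits.
\done

Thus, unless ${\rm P}={\rm NP}$, no polynomial-time algorithm can always stay within an exponential multiple of the optimal power for $\gamma$, even if it need only deliver an arbitrarily small fixed SINR $\gamma_0$.

\subsection{Proof of Theorem~\ref{thm:main}: Part Two}

It remains to treat $\sqrt{\kappa_1}<\alpha_0<1$. We use nearly orthogonal users, for which the excess power is almost proportional to the sum of the squared channel correlations. Write $c_\gamma=\gamma/(1+\gamma)$, so that $c_\gamma\ge c$.

\begin{Prop}\label{prop:weak}
Let $g_1,\ldots,g_K$ be unit vectors with Gram matrix $I+E$, where $\|E\|\le\varepsilon\le1/2$. The minimum power $v$ in Fact~\ref{fac:dual} satisfies
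\[
\frac{\gamma c_\gamma\|E\|_F^2}{1+\varepsilon}\le v-\gamma K\le\frac{\gamma c_\gamma\|E\|_F^2}{(1-\varepsilon)^2}.
\]
\end{Prop}

The proof is in Appendix~B. Given a 3SAT-5 formula, let $\Gamma$ be the usual graph on its occurrences \cite{Karp}, in which two occurrences are adjacent if they conflict or belong to the same clause. Its maximum degree is at most six. Its independence number $s(\Gamma)$ equals $C$ if the formula is satisfiable, and is at most $(1-\delta)C$ if the formula is $\delta$-unsatisfiable.

For each occurrence $o$, create a two-antenna user with rows $r_o^1,r_o^2$ and a single-antenna user with row $r_o^0$. Thus $K=6C$. Every row has one entry equal to an integer $T$, six entries equal to one, and zeros elsewhere. These entries are placed as follows.
\begin{enumerate}
\item For each edge $\{o,o'\}$ of $\Gamma$, a new antenna has coefficient one in $r_o^1$ and $r_{o'}^1$.
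\item For each $o$, a new antenna has coefficient one in $r_o^2$ and $r_o^0$.
\item Every remaining nonzero entry is placed on a new antenna used by no other row.
\end{enumerate}
Let $D=T^2+6$ and $\varepsilon=6/D$. The Gram matrix of all the rows is $DI+A$, where $A$ is the adjacency matrix of a graph of maximum degree at most six. Hence $\|A/D\|\le\varepsilon$. Two rows of the same user are orthogonal.

Choose $T$ to be the least positive integer for which
\[
\varepsilon\le\varepsilon_0:=\min\Big\{\frac{\delta}{20},\ \sqrt{\frac{\alpha_0^{-2}-1}{2}}\Big\}.
\]
Then $T\ge2$, and minimality gives $\varepsilon\ge\varepsilon_0/4$.

First, we check the conditioning. Fix a user $k$ and a unit vector $u$, so that $h=H_k^Hu/\sqrt D$ has unit norm. Let $F$ consist of the rows of the other users, divided by $\sqrt D$. Then $FF^H\succeq(1-\varepsilon)I$ and $\|Fh\|\le\varepsilon$, whence
\[
\|\Pi_kh\|^2=1-h^HF^H(FF^H)^{-1}Fh\ge1-\frac{\varepsilon^2}{1-\varepsilon}.
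\]
It follows that
\[
\alpha^{-2}-1\le\frac{\varepsilon^2}{1-\varepsilon-\varepsilon^2}\le2\varepsilon^2\le\alpha_0^{-2}-1,
\]
that is, $\alpha\ge\alpha_0$.

Second, we evaluate a choice of receivers. The vectors $g_k=H_k^Hu_k/\sqrt D$ have unit norm. Their Gram matrix is $I+E$, where $E$ is a compression of $A/D$, so $\|E\|\le\varepsilon$. Let $p_o\in[0,1]$ be the squared modulus of the receive coefficient on row $r_o^1$. Then
\[
\|E\|_F^2=\frac{2f(p)}{D^2},\qquad
f(p)=\sum_{\{o,o'\}\text{ edge of }\Gamma}p_op_{o'}+\sum_o(1-p_o),
\]
and every $p\in[0,1]^{3C}$ can occur. We use the standard identity
\begin{equation}\label{eq:f}
\min_pf(p)=3C-s(\Gamma).
\end{equation}
To see it, note that $f$ is affine in each variable, so its minimum is attained at the indicator of some set $S$. If $S$ spans $m$ edges, then $f=3C-|S|+m$, and $S$ contains an independent set of size at least $|S|-m$. A maximum independent set gives equality.

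For fixed receivers, the least power in \eqref{eq:main} is $v/D$, with $v$ as in Proposition~\ref{prop:weak}. Combining that proposition with \eqref{eq:f}, $K=6C$ and $D=6/\varepsilon$, we obtain
\begin{align*}
\frac{Dv^\star(\gamma)}{\gamma K}&\le1+\frac{c_\gamma\varepsilon^2}{108}\cdot\frac{2}{(1-\varepsilon)^2}
&&\text{if the formula is satisfiable},\\
\frac{Dv^\star(\gamma)}{\gamma K}&\ge1+\frac{c_\gamma\varepsilon^2}{108}\cdot\frac{2+\delta}{1+\varepsilon}
&&\text{if it is $\delta$-unsatisfiable}.
\end{align*}
Since $\varepsilon\le\delta/20$, we have
\[
\frac{2+\delta}{1+\varepsilon}-\frac2{(1-\varepsilon)^2}\ge(2+\delta-3\varepsilon)-(2+5\varepsilon)\ge\frac\delta2 .
\]
The upper bound in the satisfiable case is at most two. The two cases are therefore separated by a factor of at least
\[
1+\frac{c\,\delta\varepsilon^2}{432}\ge1+\frac{c\,\delta\varepsilon_0^2}{6912}.
\]
Finally, $\alpha_0^{-2}-1\le1/\kappa_1$ implies $\varepsilon_0^2\ge(\delta^2\kappa_1/400)(\alpha_0^{-2}-1)$. The separation thus exceeds \eqref{eq:ratio} for
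\[
\kappa=\frac{c\,\delta^3\kappa_1}{3\cdot10^6}.
\]
This constant depends only on $\gamma_0$ and is smaller than $\kappa_1$, so it also serves in part one. In both parts, the channel entries belong to $\{0,1,T\}$, with $T$ determined by $\gamma_0$ and $\alpha_0$. This proves Theorem~\ref{thm:main}.
\done

\section{Application to Other Design Formulations}\label{sec:ext}

The part-one construction also settles several related problems. Throughout this section, the hard instances have $M_k\le2$ and $\alpha>0$.

\subsection{The Max-Min-Fair Formulation}

Given a power budget $P$, let $\gamma^\star$ be the largest value of $\min_k{\sf SINR}_k$ subject to $\sum_k\|w_k\|^2\le P$. By Fact~\ref{fac:bd}, we have $\gamma^\star\le P/\sum_k\|H_k\|^{-2}$, and BD achieves a common SINR of at least $\alpha^2\gamma^\star$.

\begin{Corollary}\label{cor:mmf}
There is an absolute constant $\kappa'>0$ such that, for every fixed $\alpha_0\in(0,\sqrt{\kappa'}\,]$, it is NP-hard to approximate $\gamma^\star$ within $\kappa'\alpha_0^{-2}$ on instances with $\alpha\ge\alpha_0$. With no lower bound on $\alpha$, it is NP-hard to approximate $\gamma^\star$ within $2^{(K+N)^d}$ for any fixed $d$.
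\end{Corollary}

\pf{Corollary~\ref{cor:mmf}}
Use Proposition~\ref{prop:gap} with $\gamma_0=1$, and set $P=BT^2K/2$. A satisfiable formula gives $\gamma^\star\ge BT^2/2$, and a $\delta$-unsatisfiable one gives $\gamma^\star<1$. The first claim follows from \eqref{eq:T} and \eqref{eq:gap1}, with $\kappa'=\kappa_1$. For the second, take $T$ of polynomial bit length with $BT^2/2\ge2^{(K+N)^d}$.
\done

\subsection{The General-Rank Formulation}

Now give user $k$ an arbitrary transmit covariance $W_k\succeq0$. With Gaussian signaling and interference treated as noise, its rate is
\[
{\sf R}_k=\log_2\det\big(I+Z_k^{-1}H_kW_kH_k^H\big),\qquad
Z_k=I+\sum_{j\ne k}H_kW_jH_k^H .
\]
The rate-constrained problem minimizes $\sum_k{\rm Tr}(W_k)$ subject to ${\sf R}_k\ge r$ for all $k$.

BD with water-filling again has ratio $\alpha^{-2}$. Indeed, \eqref{eq:alpha} gives $H_k\Pi_kH_k^H\succeq\alpha^2H_kH_k^H$, so each singular value of $H_k\Pi_k$ is at least $\alpha$ times the corresponding one of $H_k$. Each user therefore needs at most $\alpha^{-2}$ times the power that it would need if it were served alone.

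\begin{Corollary}\label{cor:rank}
For every fixed $r>0$ there is a constant $\kappa_r>0$ such that, for every fixed $\alpha_0\in(0,\sqrt{\kappa_r}\,]$, the rate-constrained problem is NP-hard to approximate within $\kappa_r\alpha_0^{-2}$ on instances with $\alpha\ge\alpha_0$. With no lower bound on $\alpha$, the max-min rate under a total power budget is NP-hard to approximate within $(K+N)^d$ for any fixed $d$.
\end{Corollary}

\pf{Corollary~\ref{cor:rank}}
Put $\gamma_0=2^{r/2}-1$, and suppose that all rates are at least $r$. Since $M_k\le2$, the matrix $Z_k^{-1}H_kW_kH_k^H$ has an eigenvalue of at least $\gamma_0$. Hence there is a unit vector $u_k$ such that $g_k=H_k^Hu_k$ satisfies
\[
g_k^HW_kg_k\ge\gamma_0\,u_k^HZ_ku_k .
\]
Set $w_k=W_kg_k/(g_k^HW_kg_k)^{1/2}$. Then $|g_k^Hw_k|^2=g_k^HW_kg_k$, and $w_kw_k^H\preceq W_k$ by the Cauchy-Schwarz inequality. These vectors are feasible for \eqref{eq:main} with target $\gamma_0$, so $\sum_k{\rm Tr}(W_k)\ge v^\star(\gamma_0)$.

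By Proposition~\ref{prop:gap}, the optimal power is at most $(2^r-1)K$ in the satisfiable case and at least $BT^2\gamma_0K$ in the other case. With $T$ as in \eqref{eq:T}, the first claim follows for $\kappa_r=\kappa_1/(2^{r/2}+1)$.

For the second claim, take $\gamma_0=1$ and the budget $P=BT^2K/2$. The max-min rate is at least $\log_2(1+BT^2/2)$ in the satisfiable case and below two in the other case. A value of $T$ with polynomial bit length makes the first quantity exceed $2(K+N)^d$.
\done

\subsection{The Zero-Forcing and Uplink Formulations}

Coordinated zero-forcing \cite{CMJH} adds the constraints $u_k^HH_kw_j=0$, $j\ne k$, to \eqref{eq:main}. In the uplink version, user $k$ transmits one stream through $H_k^H$, the base station uses linear receivers, and the total power is minimized.

\begin{Corollary}\label{cor:zf}
Theorems~\ref{thm:main} and~\ref{thm:exp} hold for the uplink problem. For coordinated zero-forcing, Theorem~\ref{thm:exp} holds, and so does Theorem~\ref{thm:main} in the range $\alpha_0\le\sqrt{\kappa_1}$.
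\end{Corollary}

\pf{Corollary~\ref{cor:zf}}
When $\alpha>0$, any nonzero vectors $H_k^Hu_k$, $k\in[K]$, are linearly independent. Applying Fact~\ref{fac:dual} to each choice of the $u_k$ shows that the uplink and downlink optimal values agree. For zero-forcing, the design in Proposition~\ref{prop:gap}(b) satisfies the added constraints, and adding constraints preserves the lower bound in Proposition~\ref{prop:gap}(c).
\done

\section{Conclusion}\label{sec:con}

We showed that joint transmit and receive beamforming from one base station is NP-hard as soon as users have two antennas. Unless ${\rm P}={\rm NP}$, its optimal approximation ratio is $1+\Theta(\alpha^{-2}-1)$, an order that block diagonalization attains. These are worst-case statements in which the numbers of users and transmit antennas grow, and we have not optimized the constant $\kappa$. Its best value remains open, as does the complexity of the problem for random channels.

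\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Fact~\ref{fac:bd}}

Every feasible design satisfies $\gamma\le|u_k^HH_kw_k|^2\le\|H_k\|^2\|w_k\|^2$, which gives the first inequality. The vectors in \eqref{eq:bd} satisfy $H_jw_k=0$ for $j\ne k$ and $u_k^HH_kw_k=\sqrt\gamma$. They are therefore feasible, with $\|w_k\|^2=\gamma/\|H_k\Pi_k\|^2$. Applying \eqref{eq:alpha} to a dominant left singular vector of $H_k$ gives $\|H_k\Pi_k\|\ge\alpha\|H_k\|$, and the last inequality follows.

\subsection{Proof of Proposition~\ref{prop:weak}}

The vectors $g_k$ are linearly independent because $\|E\|<1$. Take $q_1,\ldots,q_K$ from Fact~\ref{fac:dual}. Let $Q_k$ and $E_k$ be obtained from ${\rm Diag}(q)$ and $E$ by deleting row and column $k$. Let $b_k$ be the $k$th column of $E$ without its diagonal entry, which is zero. Then $\|b_k\|\le\varepsilon$ and $\sum_k\|b_k\|^2=\|E\|_F^2$.

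By the matrix inversion lemma, \eqref{eq:fix} becomes
\[
q_k(1-\theta_k)=\gamma,\qquad \theta_k=b_k^H(Q_k^{-1}+I+E_k)^{-1}b_k .
\]
Since $I+E_k\succeq(1-\varepsilon)I$, we have $0\le\theta_k\le\varepsilon^2/(1-\varepsilon)\le\varepsilon$. Hence
\begin{equation}\label{eq:q}
\gamma\le q_k\le\frac{\gamma}{1-\varepsilon},\qquad k\in[K].
\end{equation}
Using \eqref{eq:q} and $1+1/\gamma=1/c_\gamma$, we get
\[
\frac{1-\varepsilon}{c_\gamma}I\preceq Q_k^{-1}+I+E_k\preceq\frac{1+\varepsilon}{c_\gamma}I,
\]
and therefore
\begin{equation}\label{eq:theta}
\frac{c_\gamma\|b_k\|^2}{1+\varepsilon}\le\theta_k\le\frac{c_\gamma\|b_k\|^2}{1-\varepsilon}.
\end{equation}
Finally, $v-\gamma K=\sum_k(q_k-\gamma)=\sum_kq_k\theta_k$. Multiplying \eqref{eq:q} by \eqref{eq:theta} and summing over $k$ proves the proposition.

\end{document}
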